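\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{natbib}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title{\large\textbf{When Is Bayesian Stable Matching Incentive Compatible?}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I characterize the values that guarantee an incentive compatible, Bayesian
stable mechanism in one-to-one matching with transfers and independent worker
types. A worker is \emph{comonotone} if the types that are more eager to join a
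firm, relative to another firm or to unemployment, are weakly more valuable to
it. He is \emph{regular} if, in addition, his own values are additively
separable or firms' values do not depend on his type. When all workers are
regular, there is a strategy-proof mechanism whose outcomes are stable at the
beliefs it generates. It is a limit of deferred acceptance procedures in which
firms learn from workers' proposals. Conversely, any other worker can be placed
in a market, with a suitable prior and at most one private-values competitor,
in which no stable mechanism is even Bayesian incentive compatible, however it
randomizes and whatever it discloses. With free entry of firms, the exact
condition is comonotonicity. Up to the treatment of ties, comonotonicity is also
the condition for gains from misreporting to vanish in large markets while
stability holds exactly.

\medskip
\noindent\textsc{Keywords.} Matching, interdependent values, Bayesian stability,
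strategy-proofness, deferred acceptance, maximal domain.

\noindent\textsc{JEL classification.} C78, D47, D82.
\end{abstract}

\section{Introduction}

Can a market reach a stable matching if workers are free to lie? In the
classical theory it can. The lattice of stable outcomes has a worker-optimal
element, and the mechanism that selects it is strategy-proof for workers
\citep{df,roth,leonard,dg}. The standard proof runs through the Lone Wolf
Theorem. This application is a main reason for the interest in both structural
properties.

The classical theory assumes that firms know what each worker is worth to them.
\citet{liu} and \citet{ch} remove this assumption. Their notion of Bayesian
stability lets a firm draw inferences from the observed outcome and from a
worker's acceptance of a new offer. \citet{li} shows that Lone Wolf and lattice
theorems survive, generically and for a fixed information structure, under
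additive separability, and also under comonotonicity with independent beliefs.

These results take firms' information as given. So does the general existence
argument, which reveals every type and selects a stable outcome of the resulting
assignment game. But the information belongs to the workers, and their wages
depend on it. This paper asks when there is \emph{any} procedure that workers
are willing to follow and that ends in a Bayesian stable outcome. The designer
may randomize and may choose what to disclose. Since stability is judged at the
resulting beliefs, neither efficiency nor full revelation is required.

There are two obstructions. One is adverse selection, in which the types most
willing to take a job are the least productive in it. The other arises even when
selection is favorable. If two workers compete for a scarce job, the winner is
truthful only if his wage reflects how strongly the loser wanted that job. The
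outcome must therefore reveal the loser's type. But the loser takes another job,
at a wage that depends on what has been revealed about him, and so he lies.

The main result shows that these are the only obstructions. Call a worker
\emph{regular} if one of two things is true. Either his type does not affect his
value to firms, or it shifts his utility from all jobs by the same amount and
the types more willing to work are weakly more productive.
Theorem~\ref{thm:sp} constructs a strategy-proof stable mechanism for every
market of regular workers. Theorem~\ref{thm:char} shows that admitting a single
worker of any other kind destroys this guarantee, even for Bayesian incentive
compatibility. In particular, the classical route from structure to incentives
breaks down: comonotonicity yields Lone Wolf and lattice theorems, but it does
not yield a truthful stable mechanism.

The two obstructions respond differently to market size. With free entry of
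firms, a strategy-proof stable mechanism is guaranteed exactly when there is no
adverse selection, whereas adverse selection can keep the gain from lying
bounded away from zero in every replica of a market (Theorem~\ref{thm:entry}).
With scarce jobs, no adverse selection and a restriction on ties, the $N$-fold
replica has an exactly stable mechanism in which the gain from lying is
$O(N^{-1/2})$ (Theorem~\ref{thm:large}).

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:failure}
presents the obstructions. Section~\ref{sec:regular} gives the characterization.
Section~\ref{sec:large} treats free entry and large markets, and
Section~\ref{sec:end} lists what remains open. The Appendix contains all proofs.

\paragraph{Related literature.}
Stability with privately informed workers and transfers goes back to
\citet{lmps}. The closest paper is \citet{liu}, which raises the question of
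incentive compatibility, observes that a lemons problem can make it inconsistent
with stability, and notes a special case in which the two are consistent.
Proposition~\ref{prop:lemons} develops that observation, whose logic is due to
\citet{akerlof}. The separability and comonotonicity conditions are taken from
\citet{li} and have antecedents in \citet{liu}; I extend comonotonicity to the
comparison with unemployment.

With private values, Theorem~\ref{thm:sp} is the result of \citet{leonard} and
\citet{dg}. \citet{yenmez} and \citet{bm} study other stability and
participation requirements with private values. With interdependent values and
no transfers, \citet{cco} show that stable mechanisms generally fail to exist
when the matching is public. \citet{bik} and \citet{dm} also study mechanisms
without transfers. \citet{jm} prove that efficient mechanisms generically fail
to exist with multidimensional interdependent values. Their result does not
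apply here, because a stable mechanism may pool types and be inefficient.

\section{The matching market}\label{sec:model}

There are finite sets $I$ of workers and $J$ of firms. Worker $i$ privately
knows his type $t_i$, which lies in a finite set $T_i$. Types are independent,
with full-support priors $\beta_i$; write $T=\prod_iT_i$ and
$\beta=\prod_i\beta_i$. A match between type $s$ of worker $i$ and firm $j$ at
the wage $p\in\R$ pays the worker $a_{ij}(s)+p$ and the firm $b_{ij}(s)-p$.
Unemployment is denoted by $0$, with $a_{i0}=b_{i0}=0$ and wage zero. An
\emph{option} is an element of $J\cup\{0\}$. These data form a market $\Gamma$.

\subsection{Bayesian stability}

An \emph{outcome} $o=(\mu,p)$ gives each worker an option $\mu(i)$ and a wage
$p_i$, with at most one worker per firm. Let $u_i(o,s)=a_{i\mu(i)}(s)+p_i$. Let
$v_j(o,t)=b_{ij}(t_i)-p_i$ if $\mu(i)=j$, and $v_j(o,t)=0$ if $j$ is vacant. An
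offer $q$ from firm $j$ is accepted by worker $i$ on the event
\[
D_{ij}(q)=\{t\in T:\ a_{ij}(t_i)+q>u_i(o,t_i)\}.
\]

\begin{definition}\label{def:stable}
An outcome $o$ is \textbf{stable at the belief} $\nu\in\Delta(T)$ if:
\begin{enumerate}[label=(\roman*)]
\item (individual rationality) $u_i(o,t_i)\ge0$ for all $i$ and all $t$ in the
support of $\nu$, and $\E_\nu[v_j(o,t)]\ge0$ for all $j$;
\item (no blocking) for all $i$, all firms $j\ne\mu(i)$ and all $q$ with
$\nu(D_{ij}(q))>0$,
\begin{equation}\label{eq:block}
\E_\nu\bigl[b_{ij}(t_i)-q-v_j(o,t)\mid D_{ij}(q)\bigr]\le0 .
\end{equation}
\end{enumerate}
It is \textbf{$\eps$-stable} at $\nu$ if (i) holds and (ii) holds with $\eps$ on
the right of \eqref{eq:block}.
\end{definition}

If all firms know that $t$ lies in an event $C$ and know nothing more, stability
at $\beta(\cdot\mid C)$ is Bayesian stability as defined in \citet{ch} and
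\citet{li}.

\subsection{Mechanisms}

A \emph{mechanism} $M$ consists of a finite set of public \emph{announcements},
an outcome $o(y)$ for each announcement $y$, and a probability distribution
$M(\cdot\mid t)$ over announcements for each profile of reports $t$. After $y$,
firms hold the posterior $\nu_y(t)\propto\beta(t)M(y\mid t)$. If the reports are
$t$ and worker $i$'s true type is $s$, his expected payoff is
\[
U_i(s;t)=\sum_yM(y\mid t)\,u_i(o(y),s).
\]

\begin{definition}
A mechanism is \textbf{stable} (\textbf{$\eps$-stable}) if $o(y)$ is stable
($\eps$-stable) at $\nu_y$ for every $y$ of positive probability. It is
\textbf{strategy-proof} if $U_i(s;s,t_{-i})\ge U_i(s;s',t_{-i})$ for all
$i,s,s',t_{-i}$. Its \textbf{manipulability} is
\[
G(M)=\max_{i,s,s'}\ \E_{t_{-i}}\bigl[U_i(s;s',t_{-i})-U_i(s;s,t_{-i})\bigr]\ge0,
\]
and it is \textbf{Bayesian incentive compatible} if $G(M)=0$. A market is
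\textbf{implementable} if it has a stable, Bayesian incentive compatible
mechanism.
\end{definition}

\begin{remark}
By the revelation principle, mechanisms cover every equilibrium of every finite
game that ends in a publicly observed outcome. Giving firms additional private
signals would not help. After \eqref{eq:block} is multiplied by
$\nu(D_{ij}(q))$, the conditions on each firm are linear in $\nu$. If they hold
at each of its private posteriors, they hold at the public posterior, which is
an average of these. The impossibility results below therefore cover the
heterogeneous information structures of \citet{ch} as well.
\end{remark}

Stable mechanisms always exist: announce the reports and choose a stable outcome
of the assignment game \citep{ss}. Let $G^*(\Gamma)$ be the infimum of $G(M)$
over the stable mechanisms of $\Gamma$.

\begin{lemma}[Limits]\label{lem:limit}
Let $\Gamma^n$ be markets with common agents and type sets whose values and
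priors converge. Let $\Gamma$ be the limit market, with types of probability
zero deleted. If $M^n$ is $\eps_n$-stable in $\Gamma^n$ and $\eps_n\to0$, then
$\Gamma$ has a stable mechanism whose payoffs $U_i(s;t)$ are the limits of those
of $M^n$ along a subsequence. In particular, the infimum defining $G^*$ is
attained, and $G^*(\Gamma)\le\liminf_nG^*(\Gamma^n)$.
\end{lemma}

Thus $\Gamma$ is implementable if and only if $G^*(\Gamma)=0$. A failure of
implementability survives small changes in values and priors, and it survives
the addition of sufficiently unlikely types.

\subsection{Conditions on values}

\begin{definition}\label{def:values}
Worker $i$
\begin{enumerate}[label=(\roman*)]
\item has \textbf{private values} if $b_{ij}$ is constant on $T_i$ for every
firm $j$;
\item is \textbf{separable} if $a_{ij}(s)=g_i(s)+h_{ij}$ for all firms $j$ and
types $s$, for some function $g_i$ and numbers $h_{ij}$;
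\item is \textbf{comonotone} if, for every firm $j$, option $\ell\ne j$ and
types $s,s'$,
\begin{equation}\label{eq:com}
a_{ij}(s)-a_{i\ell}(s)>a_{ij}(s')-a_{i\ell}(s')
\quad\Longrightarrow\quad b_{ij}(s)\ge b_{ij}(s');
\end{equation}
\item is \textbf{regular} if he has private values, or is both separable and
comonotone.
\end{enumerate}
\end{definition}

Every regular worker is comonotone. Condition (iii) adds the case $\ell=0$ to
Assumption~2 of \citet{li}. For a separable worker this is the only case with
content: $g_i(s)>g_i(s')$ must imply $b_{ij}(s)\ge b_{ij}(s')$ for all $j$.

To state necessity results, I separate a worker from his surroundings. A
\emph{profile} $W$ consists of a finite type set $S$, a finite set $K$ of
\emph{jobs}, and functions $a_k,b_k:S\to\R$ for $k\in K$. Worker $i$ \emph{has
profile $W$} in a market if $T_i=S$ and, for each firm $j$, there are a job $k$
and a constant $c_j$ with $a_{ij}=a_k$ and $b_{ij}=b_k+c_j$. The profile thus
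fixes how values depend on his type. It leaves free the prior, the number of
firms offering each job (possibly zero), and their fixed costs.
Definition~\ref{def:values} applies to profiles with jobs in place of firms, and
each property passes from a profile to every worker who has it.

\section{Failure of incentive compatibility}\label{sec:failure}

I begin with the obstruction that involves no adverse selection.

\begin{example}[Revealing the loser]\label{ex:main}
One firm offers job $A$ and two identical firms offer job $B$. Worker $1$ has
two equally likely types, with values
\[
\begin{array}{c|cc|cc}
 & a_A & a_B & b_A & b_B\\ \hline
s_1 & 1 & 1 & 5 & 5\\
s_2 & 4 & 0 & 5 & 1
\end{array}
\]
Worker $2$ has private values, with $b_{2A}=0$ and $a_{2B}=b_{2B}=-1$. His value
$a_{2A}$ is $8+\eta$ with probability $1-\eta$ and is $\eta$ otherwise. Both
workers are comonotone. For small $\eta>0$ the market is not implementable.
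\end{example}

For intuition, neglect $\eta$. The high type of worker $2$ always gets job $A$.
Worker $1$ then takes job $B$, where competition makes his wage equal to his
expected product. He will not let anything be learned about him, so this wage is
$3$. Firm $A$ could attract type $s_2$ at the wage $-1$ and earn $6$. It must
therefore earn $6$ from worker $2$, who is left with $2$. But if worker $2$
reports the low type, he gets job $A$ for free whenever worker $1$ has type
$s_1$. This is worth $4$ to him.

The example is the market constructed in the proof of the next result. In both
propositions, $\delta_k=a_A(s_k)-a_B(s_k)$.

\begin{proposition}[Competition for a scarce job]\label{prop:scarce}
Let a worker have types $s_1,\dots,s_n$, with any full-support prior. Suppose
that, for two jobs $A$ and $B$,
\begin{enumerate}[label=(\alph*)]
\item $\delta_1<\dots<\delta_n$;
\item $b_B(s_1)\ge\dots\ge b_B(s_n)$, with at least one strict inequality;
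\item $b_A(s_1)\le b_A(s_2)=\dots=b_A(s_n)$.
\end{enumerate}
After adding suitable constants to $b_A$ and $b_B$, there is a private-values
competitor such that the market with these two workers, one $A$-firm and two
identical $B$-firms is not implementable.
\end{proposition}

The variation in $b_B$ may be arbitrarily small. The second obstruction needs no
competitor.

\begin{proposition}[Adverse selection]\label{prop:lemons}
Let a worker have types $s_1,s_2$. Let $A$ be a job, and let $B$ be another job
or unemployment. Suppose that
\[
\delta_1<\delta_2,\qquad b_A(s_1)>b_A(s_2),\qquad b_B(s_1)\ge b_B(s_2).
\]
For a suitable prior, and after adding a suitable constant to firms' values in
each job, the one-worker market with two identical firms for each of these jobs
is not implementable.
\end{proposition}

Here stability forces both types into job $A$, and incentives force them to
share a wage. That wage is too low to keep the more productive type.

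\section{Regular values}\label{sec:regular}

\subsection{Deferred acceptance with learning}

\begin{theorem}[Strategy-proofness]\label{thm:sp}
If every worker is regular, there is a stable and strategy-proof mechanism.
\end{theorem}

The market may contain both kinds of regular workers, and any pattern of
unemployment and vacancies may arise.

The construction combines the salary adjustment process of \citet{ck} with a
personal clock for each separable worker, as in the auctions of \citet{ms}. At
the clock reading $x$, he applies to each firm $j$ in turn at the wage
$x-h_{ij}$. Every type is indifferent among these applications, so their order
reveals nothing. When all firms have rejected him, the clock falls. He withdraws
when it reaches his reservation level $-g_i(s)$. A firm values an application by
conditioning on the fact that the worker has not yet withdrawn.

This value depends only on the position of his own clock. Firms' rankings of all
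possible applications can therefore be fixed before any report is made. The
procedure is then ordinary deferred acceptance in an auxiliary market with
contracts, and it is strategy-proof by \citet{hm}. At the end, no firm can screen
an employed separable worker. A worker who withdrew has revealed himself to be
the least willing of the types still active. By comonotonicity he is worth no
more than firms believed when they rejected him. Randomizing the moment of
withdrawal makes beliefs move gradually, and Lemma~\ref{lem:limit} removes the
error due to the discrete clock.

\subsection{The converse}

Every profile that is not regular contains one of the two obstructions.

\begin{lemma}[Two obstructions]\label{lem:two}
If a profile is not comonotone, some two of its types and two of its options
satisfy the hypotheses of Proposition~\ref{prop:lemons}. If it is comonotone but
not regular, some two of its types and two of its jobs satisfy the hypotheses of
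Proposition~\ref{prop:scarce} with $n=2$.
\end{lemma}

\begin{theorem}[Characterization]\label{thm:char}
For a profile $W$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $W$ is regular.
\item Every market in which each worker is regular or has profile $W$ admits a
stable and strategy-proof mechanism.
\item Every market with at most four firms, one worker of profile $W$, and at
most one other worker, who has private values, is implementable.
\end{enumerate}
\end{theorem}

Regular profiles thus form the unique maximal class that contains the
private-values profiles and guarantees a truthful stable mechanism. The class is
the same for dominant-strategy and for Bayesian incentives.

The theorem concerns guarantees across markets and priors. A particular market
with an irregular worker may be implementable. The failures, however, occur on
open sets of markets by Lemma~\ref{lem:limit}, and they need not rely on a
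special prior for the irregular worker. For example, take a separable comonotone
worker whose types have distinct values of $g_i$ and whose values are not
private. Add one job in which neither side's value depends on his type. With this
job as $A$, Proposition~\ref{prop:scarce} applies for every prior over his types.

\section{Free entry and large markets}\label{sec:large}

Two firms are \emph{identical} if all their values $a_{ij}$ and $b_{ij}$
coincide. A market has \emph{free entry} if every firm belongs to a group of at
least $|I|+1$ identical firms. The \emph{replica} $N\Gamma$ contains $N$ copies
of every firm and every worker of $\Gamma$, with independently drawn types.

\begin{theorem}[Free entry]\label{thm:entry}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A market with free entry in which every worker is comonotone has a stable
and strategy-proof mechanism.
\item If a profile $W$ is not comonotone, there is a market $\Gamma$ with free
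entry and a single worker, of profile $W$, such that
$G^*(N\Gamma)\ge G^*(\Gamma)>0$ for all $N$.
\end{enumerate}
\end{theorem}

The mechanism in (i) posts a wage for each job and lets the worker choose. Each
wage is the average product of the types that choose the job, as in the
competitive equilibria of \citet{akerlof} and \citet{ag}. Indifferent types must
be divided among jobs so that no firm wants to attract them. I obtain such a
division as a limit of logit choices, a device familiar from \citet{mp}.

When jobs are scarce, wages must respond to reports. Call a worker
\emph{strongly comonotone} if \eqref{eq:com} holds with a weak inequality in its
premise, for every firm $j$ and every option $\ell$ not identical to $j$. This
adds nothing to comonotonicity when the differences $a_{ij}-a_{i\ell}$ in
question take distinct values at distinct types. It holds under private values,
and it holds for both workers in Example~\ref{ex:main}.

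\begin{theorem}[Large markets]\label{thm:large}
If every worker in $\Gamma$ is strongly comonotone, there is a constant $C$ such
that $G^*(N\Gamma)\le C/\sqrt N$ for all $N$.
\end{theorem}

Stability here is exact, for every $N$ and after every announcement, so it is
not enough to round an equilibrium of a continuum economy. The proof uses the
following observation. At any posted wages, the copies of a worker who choose a
job are those who are most productive in it. Their average product therefore
depends only on their number, and it falls as that number rises. Pricing at
average product becomes a concave network flow problem, which has an integer
solution. The resulting allocation is almost envy-free among copies, and the
argument of \citet{ab} converts this into a bound on the gain from lying.

\section{Concluding remarks}\label{sec:end}

A stable mechanism must learn enough about workers to allocate scarce jobs, and
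its outcome passes some of that information to firms. This is harmless if firms
do not care about it. It is also harmless if the only thing a worker reveals is
whether he is willing to work, and unwillingness is bad news about him. These are
the two kinds of regular workers, and Theorem~\ref{thm:char} shows that there is
no third kind. Three questions remain.

\paragraph{Ties in large markets.}
Theorems~\ref{thm:entry} and~\ref{thm:large} leave a gap. I do not know whether
$G^*(N\Gamma)\to0$ for all markets with scarce jobs whose workers are comonotone
but not strongly comonotone.

\paragraph{Correlated types.}
Under correlation, one worker's withdrawal is news about the others. Firms'
rankings then cannot be fixed in advance, and the proof of Theorem~\ref{thm:sp}
does not apply.

\paragraph{Private wages.}
The impossibility proofs use the public observability of the outcome. If firms
see only their own contracts, as in one of the models of \citet{cco}, more may be
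implementable.

\appendix
\section{Proofs}

\subsection{Proof for Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $d=|T|(1+\sum_i|T_i|)$. To each announcement $y$ of positive probability in a
mechanism $M$, attach the vector in $\R^d$ with coordinates $M(y\mid t)$ and
$M(y\mid t)u_i(o(y),s)$. The sum of these vectors has coordinates $1$ and
$U_i(s;t)$. By Carath\'eodory's theorem for cones, the sum is a nonnegative
combination of at most $d$ of them. Multiplying each $M(y\mid\cdot)$ by its
coefficient gives a mechanism with at most $d$ announcements, the same payoffs,
and the same posterior after each remaining announcement.

Apply this to each $M^n$. Individual rationality confines wages to
$[-\max|a|,\max|b|]$. Along a subsequence, therefore, the announcement set and
the matchings are constant, and the wages and probabilities converge. Restrict
the limit mechanism to the types of $\Gamma$. Its payoffs are the limits of
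those of $M^n$.

Let $y$ have positive probability in the limit. Then $\nu_y^n\to\nu_y$, and every
point in the support of $\nu_y$ is eventually in the support of $\nu^n_y$. So
individual rationality passes to the limit. Suppose an offer $q$ violates
\eqref{eq:block} in the limit. Lower $q$ slightly, so that the acceptance event
is unchanged and no type is indifferent. For large $n$, this offer has the same
acceptance event under $M^n$. The left side of \eqref{eq:block} then converges
to a positive number, which contradicts $\eps_n\to0$.

Payoffs are uniformly bounded, so the interim gains from misreporting converge
along the subsequence. This gives the last two claims.
\end{proof}

\subsection{Proofs for Section~\ref{sec:failure}}

Both proofs use two facts about an outcome that is stable at $\nu$. Suppose two
identical firms offer a job $k$, and only one worker can be employed in it.
\begin{enumerate}[label=(F\arabic*)]
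\item If he holds job $k$, his wage is $\E_\nu[b_k]$. It is no higher by
individual rationality. It is no lower because every type would accept a
slightly higher wage from the vacant firm.
\item If $a_k(s)+\min b_k>0$ for all $s$, he is not unemployed. Otherwise an
offer slightly below $\min b_k$ would block.
\end{enumerate}

\begin{proof}[Proof of Proposition~\ref{prop:scarce}]
Call the given worker $1$. Shift $b_B$ so that $a_B(s)+\min b_B>0$ for all $s$.
Write $\bar b=b_A(s_n)$ and
\[
z_k=\delta_k+\bar b-b_B(s_k),
\]
and shift $b_A$ so that $z_1=0$. By (a) and (b), $z_1<\dots<z_n$. Fix
$\eta\in(0,1)$. Worker $2$ has types $x_m=z_m+\eta$ for $m=1,\dots,n$, with
$a_{2A}=x_m$, $b_{2A}=0$ and $a_{2B}=b_{2B}=-1$. Type $x_n$ has probability
$1-\eta$, and the other types are equally likely. Suppose a stable, Bayesian
incentive compatible mechanism exists. The constants in $O(\eta)$ below depend
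only on worker $1$'s values and prior.

\emph{Step 1: who gets job $A$.} Fix an announcement, with posterior $\nu$, and
let $\hat b=\E_\nu[b_B]$ be worker $1$'s expected value in job $B$. Individual
rationality keeps worker $2$ out of job $B$. By (F1) and (F2), worker $1$ is
employed, and his wage in job $B$ is $\hat b$.

Suppose he holds job $A$ at the wage $p$, so that worker $2$ is unemployed. Let
$x_m$ be the highest type of worker $2$ in the support, and let $k$ be the lowest
index of a type of worker $1$ in the support. Firm $A$ earns at most $\bar b-p$
on every event, and it can offer worker $2$ slightly more than $-x_m$. Hence
$\bar b-p\ge x_m$. A vacant $B$-firm that offers slightly more than $\delta_k+p$
attracts only $s_k$. Hence $b_B(s_k)\le\delta_k+p$. Together these give
$z_k\ge x_m>z_m$, so $k>m$.

Consequently, whenever the reports are $(s_k,x_m)$ with $k\le m$, worker $1$ gets
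job $B$. Worker $2$ then gets job $A$, since otherwise the offer $-\eta/2$ would
block.

\emph{Step 2: a lower bound on firm $A$'s profit.} Suppose worker $1$ holds $B$
and worker $2$ holds $A$, so that firm $A$ earns $v_A=-p_2$. Let $\tau$ be the
highest index of a type of worker $1$ in the support. Then
\begin{equation}\label{eq:price}
v_A\ge\delta_\tau+\bar b-\hat b .
\end{equation}
If $\tau\ge2$, this holds because an offer slightly above $\hat b-\delta_\tau$
attracts only $s_\tau$, whose value is $\bar b$ by (c). If $\tau=1$, the right
side is $z_1=0$, and \eqref{eq:price} is individual rationality.

\emph{Step 3: worker $2$'s incentives.} From now on, $k$ is the random index of
worker $1$'s type, and $\tau$ and $\hat b$ are functions of the random
announcement. Let $V_m$ be the truthful expected payoff of type $x_m$. By Step~1,
reporting $x_m$ wins job $A$ with probability at least $\Pr(k\le m)$. So
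\[
V_{m+1}\ge V_m+\Pr(k\le m)(z_{m+1}-z_m).
\]
Since $V_1\ge0$, summation gives $V_n\ge z_n-\E[z_k]$. Type $x_n$ always wins, so
$V_n=z_n+\eta-\E[v_A\mid x_n]$. Therefore $\E[v_A\mid x_n]\le\E[z_k]+\eta$.

Combine this with \eqref{eq:price}. Dropping the conditioning on $x_n$ changes
the expectation of the right side of \eqref{eq:price} by $O(\eta)$, and
$\E[\hat b]=\E[b_B(s_k)]$. It follows that
\[
\E[\delta_\tau-\delta_k]\le O(\eta).
\]
As $\tau\ge k$ always, (a) gives $\Pr(\tau\ne k)=O(\eta)$.

\emph{Step 4: worker $1$'s incentives.} By Jensen's inequality conditional on the
announcement,
\[
\E|\hat b-b_B(s_\tau)|\le\E|b_B(s_k)-b_B(s_\tau)|=O(\eta).
\]
Hence $\E|\hat b-b_B(s_k)|=O(\eta)$. Every type of worker $1$ has fixed positive
probability, and wages are uniformly bounded. A report of any type $s$ therefore
yields job $B$ with probability at least $1-\eta$, and an expected wage of
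$b_B(s)+O(\eta)$. Type $s_n$ gains $b_B(s_1)-b_B(s_n)+O(\eta)$ by reporting
$s_1$. By (b) this is positive for small $\eta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lemons}]
If $B$ is a job, shift $b_B$ so that (F2) applies. Let $e=b_A(s_1)-b_A(s_2)>0$
and choose $z$ with
\[
\max\{0,\ e-(\delta_2-\delta_1)\}<z<e .
\]
Shift $b_A$ so that $\delta_1+b_A(s_1)=b_B(s_1)+z$. Then
$\delta_k+b_A(s_k)>b_B(s_1)=\max b_B$ for $k=1,2$. Choose a prior with
$z/e<\beta(s_2)<1$.

Consider an announcement of a stable mechanism, and let $\pi$ be the posterior
probability of $s_2$. If the worker has option $B$, his wage $p$ is at most
$b_B(s_1)$. Let $k$ be the highest index in the support. An $A$-firm can attract
$s_k$ alone at a wage slightly above $p-\delta_k$, and this is profitable. So the
worker always holds job $A$. By (F1) his wage is $p=b_A(s_1)-e\pi$.

If $\pi<1$, then $\delta_1+p\ge b_B(s_1)$. When $B$ is unemployment, this is
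individual rationality. When $B$ is a job, it holds because a $B$-firm can
attract $s_1$ alone at a wage slightly above $\delta_1+p$. Thus $\pi<1$ implies
$\pi\le z/e$.

Both reports lead to job $A$, so incentive compatibility requires equal expected
wages. Hence $\E[\pi\mid s_2]=\E[\pi]$. Bayes' rule gives
$\E[\pi\mid s_2]=\E[\pi^2]/\E[\pi]$, so $\pi$ has variance zero. Then
$\pi=\beta(s_2)\in(z/e,1)$, a contradiction.
\end{proof}

\subsection{Proofs for Section~\ref{sec:regular}}

I use the following special case of \citet[Theorem~11]{hm}. Suppose there are
finitely many contracts, each between one worker and one firm. Each agent signs
at most one, and strictly ranks his own contracts and remaining unmatched. Under
worker-proposing deferred acceptance, no worker can obtain a result that he ranks
higher by submitting a different ranking.

\begin{proof}[Proof of Theorem~\ref{thm:sp}]
Strategy-proofness is a system of weak inequalities among the payoffs
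$U_i(s;t)$. By Lemma~\ref{lem:limit}, it suffices to construct a strategy-proof,
$2\eps$-stable mechanism for each $\eps>0$. In this proof, ``separable'' refers
to the workers who do not have private values.

Choose $L$ larger than all of $|a_{ij}(s)|$, $|b_{ij}(s)|$, $|g_i(s)|$ and
$|b_{ij}(s)+h_{ij}|$. Let $X\subset[-L,L]$ be a finite grid with gaps at most
$\eps$ that contains $\pm L$ and all the numbers $-g_i(s)$.

\emph{Step 1: contracts.} A private-values worker $i$ has a contract $(i,j,p)$
for each firm $j$ and wage $p\in X$. Its \emph{score} is $b_{ij}-p$. He ranks
contracts by their payoff to his reported type, with a fixed rule for ties. Those
with nonnegative payoff are acceptable.

For a separable worker $i$, list the points of $X$ from $L$ down to $-\max g_i$,
repeating each point $H$ times. This gives his clock $x_1\ge\dots\ge x_R$. If he
reports $s$, the mechanism privately and independently draws a last round $\rho$,
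uniformly among the $H$ rounds $r$ with $x_r=-g_i(s)$. Thus
\begin{equation}\label{eq:clock}
g_i(s)+x_r\ge0\ \text{ for } r\le\rho,\qquad
g_i(s)+x_r\le0\ \text{ for } r>\rho .
\end{equation}
Let $\hat b_{ij}(r)=\E[b_{ij}\mid\rho\ge r]$, computed under truthful reporting.
For large $H$,
\begin{equation}\label{eq:smooth}
|\hat b_{ij}(r+1)-\hat b_{ij}(r)|\le\eps\qquad\text{for all } j\text{ and } r<R .
\end{equation}
Indeed, $\hat b_{ij}$ is constant over the last $H$ rounds. For any earlier $r$,
$\Pr(\rho=r)\le1/H$ and $\Pr(\rho\ge r)\ge\min_s\beta_i(s)$, so the difference is
at most $2L/(H\min_s\beta_i(s))$.

This worker has a contract $(i,j,r)$ for each firm $j$ and round $r$. Its wage is
$x_r-h_{ij}$, its payoff to type $s$ is $g_i(s)+x_r$, and its score is
$\hat b_{ij}(r)+h_{ij}-x_r$. He ranks earlier rounds above later ones, and ranks
firms within a round in a fixed order. The contracts with $r\le\rho$ are
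acceptable.

Each firm ranks contracts by score, with a fixed rule for ties. Those with
nonnegative score are acceptable. These rankings do not depend on the reports.

\emph{Step 2: the mechanism.} Run deferred acceptance. At each step, take the
lowest-indexed worker who is not held by a firm and has not withdrawn. He
proposes his best untried acceptable contract, or withdraws if there is none.
Each firm holds the best acceptable contract proposed to it so far. The contracts
held at the end form the outcome. The announcement consists of the history of
proposals and withdrawals, together with the reports of the private-values
workers.

\emph{Step 3: incentives.} Fix the reports and draws of the other workers. The
ranking generated by a truthful report never puts a result with lower true payoff
above one with higher true payoff. For a separable worker, this holds for every
draw by \eqref{eq:clock}. A false report, with any draw, merely submits another
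ranking. By the cited theorem it cannot raise his payoff. Taking expectations
gives strategy-proofness.

\emph{Step 4: beliefs.} The order of a separable worker's proposals does not
depend on his type. By induction on the steps, a given possible announcement
occurs exactly when:
\begin{itemize}
\item each private-values worker has the announced type;
\item each separable worker who ends with a round-$r$ contract has $\rho\ge r$;
\item each separable worker who withdrew after round $r$ has $\rho=r$.
\end{itemize}
The posterior is therefore a product across workers. Firm $j$'s expected payoff
$\bar v_j$ is the score of its contract, or zero if it is vacant. Conditioning on
another worker's acceptance does not change it. Individual rationality follows
from the definitions of acceptability and from \eqref{eq:clock}. Moreover, every
contract ever proposed to $j$ has score at most $\bar v_j$.

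\emph{Step 5: blocking.} Let firm $j\ne\mu(i)$ make an offer $q$ that worker $i$
accepts with positive probability. I show that its expected profit conditional on
acceptance is at most $\bar v_j+2\eps$.

Suppose $i$ has private values. His type is known, and acceptance implies $q>-L$.
If $q\ge L$, the profit is negative. Otherwise choose $p\in X\cap[q,q+\eps]$. He
strictly prefers $(i,j,p)$ to his result, so he proposed it. Hence
$b_{ij}-q\le\bar v_j+\eps$.

Suppose $i$ is separable and holds a round-$r$ contract. Round-$1$ contracts have
negative scores, so $r\ge2$, and he has proposed $(i,j,r-1)$. Acceptance means
$q+h_{ij}>x_r$, whatever his type. By \eqref{eq:smooth}, the profit is
\[
\hat b_{ij}(r)-q<\hat b_{ij}(r)+h_{ij}-x_r
\le\hat b_{ij}(r-1)+h_{ij}-x_{r-1}+2\eps\le\bar v_j+2\eps .
\]

Suppose finally that $i$ is separable and withdrew after round $r$. He has
proposed $(i,j,r)$, and the belief about him is $\beta_i(\cdot\mid g_i=-x_r)$.
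Acceptance again means $q+h_{ij}>x_r$, for all types in the support. The
distribution of his type given $\rho\ge r$ is a mixture of this belief and a
distribution over types with $g_i>-x_r$. Comonotonicity with $\ell=0$ therefore
gives $\E[b_{ij}\mid g_i=-x_r]\le\hat b_{ij}(r)$. The profit is less than
$\hat b_{ij}(r)+h_{ij}-x_r\le\bar v_j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Suppose the profile is not comonotone. If \eqref{eq:com} fails for some job
against unemployment, the hypotheses of Proposition~\ref{prop:lemons} hold with
$B=0$. Otherwise, \eqref{eq:com} holds whenever $\ell=0$, and there are jobs
$A,B$ and types $s_1,s_2$ with $\delta_1<\delta_2$ and $b_A(s_1)>b_A(s_2)$.
Comparing $A$ with unemployment gives $a_A(s_1)\ge a_A(s_2)$. Hence
\[
a_B(s_1)=a_A(s_1)-\delta_1>a_A(s_2)-\delta_2=a_B(s_2).
\]
Comparing $B$ with unemployment now gives $b_B(s_1)\ge b_B(s_2)$, as required.

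Suppose the profile is comonotone but not regular. Write $s\sim s'$ if
$b_k(s)=b_k(s')$ for all jobs $k$, and $s\approx s'$ if $a_k(s)-a_k(s')$ is the
same for all jobs $k$. Each of these equivalence relations has at least two
classes. Some pair is related by neither. To see this, take $s\not\sim s'$. If
$s\approx s'$, take $s''\not\approx s$. Then also $s''\not\approx s'$, and $s''$
cannot be $\sim$-equivalent to both $s$ and $s'$.

Label such a pair $s_1,s_2$ so that $b_B(s_1)>b_B(s_2)$ for some job $B$. Since
$s_1\not\approx s_2$, there is a job $A$ with $\delta_1\ne\delta_2$.
Comonotonicity for $B$ against $A$ excludes $\delta_1>\delta_2$. So
$\delta_1<\delta_2$, and comonotonicity for $A$ against $B$ gives
$b_A(s_1)\le b_A(s_2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Theorem~\ref{thm:sp} shows that (i) implies (ii), and (ii) clearly implies (iii).
Suppose $W$ is not regular. Lemma~\ref{lem:two} and
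Propositions~\ref{prop:scarce} and~\ref{prop:lemons} give a market with $G^*>0$
that is of the kind described in (iii), except that only two types of $W$ are
present. Restore the other types with small positive probabilities. By
Lemma~\ref{lem:limit}, $G^*$ stays positive when these probabilities are small
enough. So (iii) fails.
\end{proof}

\subsection{Proofs for Section~\ref{sec:large}}

In these proofs a \emph{job} is a maximal group of identical firms, and $K$ is
the set of jobs.

\begin{proof}[Proof of Theorem~\ref{thm:entry}]
(i) Fix a worker and omit his index. For $\lambda>0$ and wages
$p\in\prod_{k\in K}[\min b_k,\max b_k]$, with $p_0=0$, let type $s$ choose
$k\in K\cup\{0\}$ with probability proportional to $\exp(\lambda(a_k(s)+p_k))$.
The expected value of $b_k$ given the choice of $k$ is continuous in $p$.
Brouwer's theorem gives wages $p^\lambda$ and choice probabilities
$\sigma^\lambda(k\mid s)$ such that
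\[
p_k^\lambda=\E^\lambda[b_k\mid k]\qquad\text{for all } k\in K .
\]
Let $(p,\sigma)$ be a limit along a sequence $\lambda\to\infty$. Then
$\sigma(\cdot\mid s)$ is supported on the maximizers of $a_k(s)+p_k$, and
$p_k=\E[b_k\mid k]$ whenever $k$ is chosen with positive probability.

The mechanism draws each worker's option independently from his own
$\sigma(\cdot\mid s)$, where $s$ is his report. It places him, at the posted
wage, with a firm reserved for him in that job, and announces only the outcome.
This is strategy-proof and individually rational. Posteriors are independent
across workers, so every firm expects zero, also conditional on another worker's
acceptance of an offer.

Consider a worker with option $\ell$ and an offer $q$ for job $k$ that some type
in the support accepts. That type weakly prefers $\ell$ to $k$ at the posted
wages, so $q>p_k$. It suffices to show that his expected value given acceptance
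is at most $p_k$. If $k=\ell$, all types accept and this is immediate. Otherwise
let $\delta=a_k-a_\ell$, let $\bar s$ maximize $\delta$ among the types with
$\sigma(\ell\mid s)>0$, and let $Z=\{s:\delta(s)=\delta(\bar s)\}$. The accepting
types in the support are those in $Z$ and possibly some with lower $\delta$. By
comonotonicity, their expected value is at most $\E[b_k\mid\ell,Z]$.

The ratio
\[
\frac{\sigma^\lambda(k\mid s)}{\sigma^\lambda(\ell\mid s)}
=\exp\bigl(\lambda(\delta(s)+p^\lambda_k-p^\lambda_\ell)\bigr)
\]
is constant on $Z$. This fact and comonotonicity give
\begin{equation}\label{eq:logit}
\E^\lambda[b_k\mid\ell,Z]=\E^\lambda[b_k\mid k,Z]
\le\E^\lambda[b_k\mid k,\ \delta\ge\delta(\bar s)].
\end{equation}
If $\delta(s)<\delta(\bar s)$, then
\[
\frac{\sigma^\lambda(k\mid s)}{\sigma^\lambda(k\mid\bar s)}
=\frac{\sigma^\lambda(\ell\mid s)}{\sigma^\lambda(\ell\mid\bar s)}\,
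e^{\lambda(\delta(s)-\delta(\bar s))}\longrightarrow0,
\]
because $\sigma(\ell\mid\bar s)>0$. So the right side of \eqref{eq:logit} is
$p^\lambda_k+o(1)$. In the limit, $\E[b_k\mid\ell,Z]\le p_k$.

(ii) Lemma~\ref{lem:two}, Proposition~\ref{prop:lemons} and
Lemma~\ref{lem:limit} give a market $\Gamma$ with one worker of profile $W$, two
firms per job, and $G^*(\Gamma)>0$. Let $M$ be stable in $N\Gamma$, and fix a
worker $i$. Define a mechanism for $\Gamma$ by
$M'(y\mid s)=\E_{t_{-i}}[M(y\mid s,t_{-i})]$, where announcement $y$ gives the
worker the job and wage of $i$ in $o(y)$. Its posteriors are the marginals of
those of $M$, so it is individually rational. A blocking firm in $\Gamma$ would
be vacant. Since $N\Gamma$ always has a vacancy in every job, the same offer
would block there. Thus $M'$ is stable, and $G(M)\ge G(M')\ge G^*(\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
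Call the $N$ copies of worker $i$ \emph{class} $i$, and let $\kappa_k$ be the
number of firms with job $k$ in $N\Gamma$. Fix the reports $(s_w)$, where $w$
ranges over individual workers and $i(w)$ is the class of $w$. Let $n_{is}$ be
the number of reports of $s$ in class $i$, and let
$\underline n_i=\min_sn_{is}$. For $1\le m\le N$, let $\bar b_{ik}(m)$ be the
mean of the $m$ largest values $b_{ik}(s_w)$ in class $i$. It is nonincreasing in
$m$.

\emph{Step 1: a flow problem.} Maximize
\[
\sum_{w,k}a_{i(w)k}(s_w)\,x_{wk}+\sum_{i,k,m}\bar b_{ik}(m)\,z_{ikm}
\]
over $x\ge0$ and $0\le z\le1$, subject to
\[
\sum_kx_{wk}\le1,\qquad
\sum_{w:\,i(w)=i}x_{wk}=\sum_mz_{ikm},\qquad
\sum_{i,m}z_{ikm}\le\kappa_k .
\]
This is a network flow problem. Flow passes from $w$ to a node $(i(w),k)$, then
along one of $N$ parallel unit arcs to a node $k$, and then to the sink. So there
is an integer optimum. Let \emph{cell} $(i,k)$ be the set of workers of class $i$
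that it assigns to $k\in K\cup\{0\}$, and let $m_{ik}$ be the size of the cell.
Since $\bar b_{ik}$ is nonincreasing, take $z_{ikm}=1$ exactly for $m\le m_{ik}$.

Let $p_{ik}\in\R$ and $v_k\ge0$ be optimal multipliers of the last two families
of constraints, and put $p_{i0}=0$. Complementary slackness gives:
\begin{enumerate}[label=(\alph*)]
\item each worker's option maximizes $a_{i(w)k}(s_w)+p_{i(w)k}$ over
$K\cup\{0\}$;
\item $p_{ik}+v_k\le\bar b_{ik}(m_{ik})$ if $m_{ik}>0$, and
$p_{ik}+v_k\ge\bar b_{ik}(m_{ik}+1)$ if $m_{ik}<N$;
\item $v_k=0$ if job $k$ has a vacancy.
\end{enumerate}

Let $k\in K$, and suppose that $s$ is reported in cell $(i,k)$ and $s'$ in cell
$(i,\ell)$, with $\ell\ne k$. By (a),
\[
a_{ik}(s)-a_{i\ell}(s)\ge p_{i\ell}-p_{ik}\ge a_{ik}(s')-a_{i\ell}(s').
\]
Strong comonotonicity gives $b_{ik}(s)\ge b_{ik}(s')$. So a nonempty cell $(i,k)$
has mean value $\bar b_{ik}(m_{ik})$. Whether or not the cell is empty, every
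report $s'$ of class $i$ outside it satisfies
\begin{equation}\label{eq:outside}
b_{ik}(s')\le\bar b_{ik}(m_{ik}+1)\le p_{ik}+v_k .
\end{equation}

\emph{Step 2: the mechanism.} For each count vector $n=(n_{is})$, fix one such
solution and its multipliers. The solution specifies how many reports of each
type go to each cell. Choose uniformly among the assignments of workers to cells
that have these numbers, and place workers with the firms of their job by a fixed
rule. Pay the members of cell $(i,k)$ the wage
\[
P_{ik}=\bar b_{ik}(m_{ik})-v_k\ge p_{ik},
\]
with $P_{i0}=0$. Announce the outcome and the number of reports of each type in
each cell.

All type profiles consistent with an announcement have the same prior
probability and generate it with the same probability. So the posterior arranges
the announced types uniformly within each cell, independently across cells.

\emph{Step 3: stability.} Workers are individually rational by (a) and
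$P_{ik}\ge p_{ik}$. Every firm with job $k$ expects $v_k\ge0$, by the choice of
wages or by (c). Let such a firm offer $q$ to a member of cell $(i,\ell)$. If
$\ell=k$, acceptance means $q>P_{ik}$ for every type, and the profit is below
$v_k$. If $\ell\ne k$, the firm's own worker, if it has one, is in a different
cell. Its current payoff conditional on acceptance is therefore still $v_k$. An
accepting type $s$ in the support satisfies
\[
a_{ik}(s)+q>a_{i\ell}(s)+P_{i\ell}\ge a_{i\ell}(s)+p_{i\ell}\ge a_{ik}(s)+p_{ik}.
\]
So $q>p_{ik}$, and \eqref{eq:outside} gives $b_{ik}(s)-q<v_k$. No offer blocks.

\emph{Step 4: envy.} Let $L=2\max|b|$. For $1\le m<N$,
\[
\bar b_{ik}(m)-\bar b_{ik}(m+1)\le\frac{L}{\underline n_i+1}.
\]
Indeed, the difference is always at most $L/(m+1)$. It is zero if
$m+1\le\underline n_i$, because the $m+1$ largest values are then equal. By (b),
$P_{ik}-p_{ik}\le L/(\underline n_i+1)$ whenever $0<m_{ik}<N$. Together with (a),
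this shows that no truthful worker prefers the option and wage of another member
of his class by more than $L/(\underline n_i+1)$.

\emph{Step 5: incentives.} Fix a class $i$. Let $\phi(s,s',n)$ be the expected
payoff of a member of true type $s$ who reports $s'$ when the counts are $n$; set
it to zero if $n_{is'}=0$. By individual rationality, wages and hence $\phi$ are
bounded uniformly in $N$. Step~4, and boundedness when $\underline n_i=0$, give a
constant $C_1$ with
\[
\phi(s,s',n)-\phi(s,s,n)\le\frac{C_1}{\underline n_i+1}.
\]
Now let $n$ be the random count vector under truthful reporting. Each $n_{is}$ is
binomial, so
\[
\E\Bigl[\frac1{\underline n_i+1}\Bigr]
\le\sum_s\E\Bigl[\frac1{n_{is}+1}\Bigr]\le\sum_s\frac1{(N+1)\beta_i(s)} .
\]
If one member reports $s'$ and everyone else is truthful, the distribution of the
counts has density $n_{is'}/(N\beta_i(s'))$ with respect to that of $n$. This
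density has mean one and variance at most $1/(N\beta_i(s'))$. His expected payoff
is therefore $\E[\phi(s,s',n)]+O(N^{-1/2})$ for every report $s'$, including
$s'=s$. The gain from any misreport is at most $O(N^{-1})+O(N^{-1/2})$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Akerlof(1970)]{akerlof}
Akerlof, G.~A. (1970). The market for ``lemons'': Quality uncertainty and the
market mechanism. \emph{Quarterly Journal of Economics} 84, 488--500.

\bibitem[Azevedo and Budish(2019)]{ab}
Azevedo, E.~M., and E.~Budish (2019). Strategy-proofness in the large.
\emph{Review of Economic Studies} 86, 81--116.

\bibitem[Azevedo and Gottlieb(2017)]{ag}
Azevedo, E.~M., and D.~Gottlieb (2017). Perfect competition in markets with
adverse selection. \emph{Econometrica} 85, 67--105.

\bibitem[Bikhchandani(2017)]{bik}
Bikhchandani, S. (2017). Stability with one-sided incomplete information.
\emph{Journal of Economic Theory} 168, 372--399.

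\bibitem[Bikhchandani and Mishra(2026)]{bm}
Bikhchandani, S., and D.~Mishra (2026). Strategy-proof and efficient job matching
with participation constraints. arXiv:2605.01715.

\bibitem[Chakraborty et~al.(2010)]{cco}
Chakraborty, A., A.~Citanna, and M.~Ostrovsky (2010). Two-sided matching with
interdependent values. \emph{Journal of Economic Theory} 145, 85--105.

\bibitem[Chen and Hu(2024)]{ch}
Chen, Y.-C., and G.~Hu (2024). Bayesian stable states. \emph{Games and Economic
Behavior} 145.

\bibitem[Crawford and Knoer(1981)]{ck}
Crawford, V.~P., and E.~M. Knoer (1981). Job matching with heterogeneous firms
and workers. \emph{Econometrica} 49, 437--450.

\bibitem[Demange and Gale(1985)]{dg}
Demange, G., and D.~Gale (1985). The strategy structure of two-sided matching
markets. \emph{Econometrica} 53, 873--888.

\bibitem[Dimitrov and Majumdar(2025)]{dm}
Dimitrov, D., and D.~Majumdar (2025). Incomplete information and matching of
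likes: A mechanism design approach. arXiv:2512.18764.

\bibitem[Dubins and Freedman(1981)]{df}
Dubins, L.~E., and D.~A. Freedman (1981). Machiavelli and the Gale--Shapley
algorithm. \emph{American Mathematical Monthly} 88, 485--494.

\bibitem[Hatfield and Milgrom(2005)]{hm}
Hatfield, J.~W., and P.~R. Milgrom (2005). Matching with contracts.
\emph{American Economic Review} 95, 913--935.

\bibitem[Jehiel and Moldovanu(2001)]{jm}
Jehiel, P., and B.~Moldovanu (2001). Efficient design with interdependent
valuations. \emph{Econometrica} 69, 1237--1259.

\bibitem[Leonard(1983)]{leonard}
Leonard, H.~B. (1983). Elicitation of honest preferences for the assignment of
individuals to positions. \emph{Journal of Political Economy} 91, 461--479.

\bibitem[Li(2026)]{li}
Li, X. (2026). Lone wolves and lattices in Bayesian matching with transfers.
arXiv:2611.34524.

\bibitem[Liu(2020)]{liu}
Liu, Q. (2020). Stability and Bayesian consistency in two-sided markets.
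\emph{American Economic Review} 110, 2625--2666.

\bibitem[Liu et~al.(2014)]{lmps}
Liu, Q., G.~J. Mailath, A.~Postlewaite, and L.~Samuelson (2014). Stable matching
with incomplete information. \emph{Econometrica} 82, 541--587.

\bibitem[McKelvey and Palfrey(1995)]{mp}
McKelvey, R.~D., and T.~R. Palfrey (1995). Quantal response equilibria for normal
form games. \emph{Games and Economic Behavior} 10, 6--38.

\bibitem[Milgrom and Segal(2020)]{ms}
Milgrom, P., and I.~Segal (2020). Clock auctions and radio spectrum reallocation.
\emph{Journal of Political Economy} 128, 1--31.

\bibitem[Roth(1982)]{roth}
Roth, A.~E. (1982). The economics of matching: Stability and incentives.
\emph{Mathematics of Operations Research} 7, 617--628.

\bibitem[Shapley and Shubik(1971)]{ss}
Shapley, L.~S., and M.~Shubik (1971). The assignment game I: The core.
\emph{International Journal of Game Theory} 1, 111--130.

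\bibitem[Yenmez(2013)]{yenmez}
Yenmez, M.~B. (2013). Incentive-compatible matching mechanisms: Consistency with
various stability notions. \emph{American Economic Journal: Microeconomics} 5(4),
120--141.

\end{thebibliography}
\end{document}
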